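# Sharp Conditions for the Collapse of Tubes in 3D Incompressible Flows

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

An ideal fluid filling space obeys the 3D Euler equation

$$(\partial_t+u\cdot\nabla)u=-\nabla P,\qquad \nabla\cdot u=0,\qquad u(\cdot,0)=u^0 .$$

Write $\omega=\nabla\times u$. By Beale–Kato–Majda [3], a smooth decaying solution can break down at time $T$ only if $\int_0^T\|\omega\|_\infty\,dt=\infty$. Breakdown from smooth data has recently been obtained in the preprints [14], [2]. In [2] the singularity may be confined to a point. This paper concerns a different event, in which a whole piece of a tube carried by the fluid loses its volume at time $T$.

Córdoba and Fefferman [7] proved that a "regular tube" cannot collapse in this way if

$$\int_0^T\sup_x|u(x,t)|\,dt<\infty. \tag{1}$$

Córdoba, Fefferman and de la Llave [8] extended this to the much wider class of squirt singularities, still assuming (1), and verified (1) for viscous equations. The results of [10], [12] on vortex lines combine velocity bounds with geometric regularity. For 3D Euler, conservation of energy and interpolation give (1) when

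$$\int_0^T\|\omega\|_{L^p}^q\,dt<\infty \tag{2}$$

with $1/q+2/p=5/3$ and $p>3$. For example, collapse is excluded if $\|\omega\|_\infty\le C(T-t)^{-\gamma}$ with $\gamma<5/3$.

We go beyond (1) in three ways.

- Theorem 1 replaces (1) by a condition that is necessary and sufficient for every flow of bounded energy. It involves only the mean axial velocity in the tube.
- Theorem 2 treats Euler vortex tubes of nonzero strength, assuming nothing about the velocity except bounded energy. It excludes collapse under (2) with $1/q+2/p=2$ and $p>1$, and so for every $\gamma<2$. Under its hypotheses these exponents are optimal.
- Theorem 3 constructs a classical, unforced Euler solution on $\mathbb R^3$, with bounded energy and enstrophy, in which a regular tube does collapse. The velocity stays bounded in $L^p$ for each $2\le p<\infty$. Thus no such norm can replace the supremum in (1), even for Euler solutions. We know of no earlier collapse of a regular tube in a finite-energy Euler flow on $\mathbb R^3$.

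The initial velocity in Theorem 3 is smooth but not rapidly decreasing, and the tube has strength zero. We do not decide whether collapse can occur from rapidly decreasing data.

The inequality behind Theorem 1 is a form of the familiar bound for transport distance in terms of velocity [4]. Theorem 3 rests on Choi's variational theory of Hill's vortex [5]. The speed of a perturbed Hill's vortex was estimated in [6], and the theory of [5] was applied to two interacting vortices in [16]. A different singularity built from infinitely many pieces of vorticity appears in [9].

## 1. Tubes

Fix $T>0$ and a closed box $Q=I_1\times I_2\times I_3$, with $I_3=[a,b]$ and $L=b-a$. The *sides* of $Q$ are its four vertical faces. A *tube* is a family of sets $\Omega_t\subset Q$, $0\le t<T$, with two properties.

- The set $\Omega=\{(x,t):x\in\Omega_t\}$ is relatively open in $Q\times[0,T)$, and its relative closure does not meet the sides.
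- Every slice $\Omega_t(x_3)=\{(x_1,x_2):x\in\Omega_t\}$, $x_3\in I_3$, is non-empty.

No smoothness of the wall is required. The tube *moves with* a field $u\in C^1(Q\times[0,T))$ if the indicator of $\Omega$ is constant along each arc of a particle path in the interior of $Q$.

A *regular tube* moving with $u$, as defined in [7], is a family $\Omega_t=\{\theta(\cdot,t)<0\}$ with $\theta\in C^1(Q\times[0,T))$. One requires $\nabla_{x_1,x_2}\theta\ne0$ and $(\partial_t+u\cdot\nabla)\theta=0$ on $\{\theta=0\}$. The slices must be non-empty, with closures in the interior of $I_1\times I_2$.

Such a family is a tube moving with $u$ in our sense. Indeed, $\theta\ge0$ on the sides. If $\theta(x,t)=0$ with $x$ on a side, then $\theta(\cdot,t)\ge0$ near $x$ in the horizontal section through $x$. So $\theta$ has positive inward normal derivative on some side through $x$, and therefore $\theta\ge0$ near $(x,t)$. Also, $(u,1)$ is tangent to the $C^1$ hypersurface $\{\theta=0\}$. By uniqueness for ODEs, a particle path that meets this hypersurface lies in it.

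For Euler solutions we assume that $u$ and $\nabla u$ are $C^1$. A *vortex tube* is a tube moving with $u$ such that, for each $t$, the indicator of $\Omega_t$ is constant along vortex lines in the interior of $Q$. Its *strength* is

$$\Gamma=\int_{\Omega_t(x_3)}\omega_3\,d(\mathrm{Area}). \tag{3}$$

We check in Section 3 that (3) has the same value for all $t$ and almost all $x_3$, as in Helmholtz's theorem.

## 2. Statement of the Main Results

Define the mean axial velocity and the distance to the ends of the box by

$$m(x_3,t)=\frac1{\mathrm{Area}\,\Omega_t(x_3)}\int_{\Omega_t(x_3)}u_3\,d(\mathrm{Area}),\qquad d(x_3)=\min(x_3-a,\;b-x_3). \tag{4}$$

We regard both as functions on $\Omega_t$. By Jensen's inequality, $\|m\|_{L^p(\Omega_t)}\le\|u_3\|_{L^p(\Omega_t)}$.

**Theorem 1.** *Let $\Omega_t$ be a tube moving with a divergence-free $C^1$ field. Let $1\le p\le\infty$, and suppose that*

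$$\int_0^T\|m\|_{L^p(\Omega_t)}\,dt<\infty. \tag{5}$$

*Then $V=\lim_{t\to T-}\mathrm{Vol}(\Omega_t)$ exists. Moreover, $V>0$ if and only if*

$$\int_{t_0}^T\|m\|_{L^p(\Omega_t)}\,dt<\|d\|_{L^p(\Omega_{t_0})}\quad\text{for some }t_0\in[0,T). \tag{6}$$

For $p=\infty$ the right side of (6) equals $L/2$, so (5) alone gives $V>0$. This case contains the theorem of [7]. For $p=2$, (5) holds whenever the energy is bounded.

**Theorem 2.** *Let $u$ solve 3D Euler in $Q\times[0,T)$, and let $\Omega_t$ be a vortex tube of strength $\Gamma\neq0$. Let $t_0\in[0,T)$, $E>0$ and $1<p\le\infty$. Suppose that $\|u_3\|_{L^2(\Omega_t)}\le E$ for $t_0\le t<T$, and that at the single time $t_0$,*

$$\|\omega_3(\cdot,t_0)\|_{L^p(\Omega_{t_0})}<\frac{|\Gamma|L}{12}\left(\frac{L}{E\,(T-t_0)}\right)^{2-2/p}. \tag{7}$$

*Then $\lim_{t\to T-}\mathrm{Vol}(\Omega_t)$ exists and is positive.*

For a smooth decaying solution on $\mathbb R^3$ we may take $E=\|u^0\|_2$. Collapse at time $T$ then forces

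$$\|\omega(\cdot,t)\|_\infty\ge\frac{|\Gamma|L^3}{12\,\|u^0\|_2^2\,(T-t)^2}\qquad\text{for every }t\in[0,T).$$

**Corollary.** *A vortex tube with $\Gamma\ne0$ and $\sup_t\|u_3\|_{L^2(\Omega_t)}<\infty$ has positive limiting volume if either of the following holds for some $1<p\le\infty$.*

*(i) $\int_0^T\|\omega_3\|_{L^p(\Omega_t)}^q\,dt<\infty$, where $1/q+2/p=2$.*

*(ii) The functions $|u_3(\cdot,t)|^2$ are uniformly integrable on $Q$, and $\liminf_{t\to T-}(T-t)^{2-2/p}\|\omega_3\|_{L^p(\Omega_t)}<\infty$.*

In particular, either $\int_0^T\|\omega\|_\infty^{1/2}dt<\infty$ or $\int_0^T\|\omega\|_2\,dt<\infty$ suffices. An example in Section 4 shows that the exponent in (7) cannot be increased.

Write $r=(x_1^2+x_2^2)^{1/2}$.

**Theorem 3.** *There are $T>0$ and an Euler solution $u$ on $\mathbb R^3\times[0,T)$ with the following properties.*

*(i) The field $u$ and all its $x$-derivatives are $C^1$ in $(x,t)$.*

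*(ii) We have $u\in C([0,T];H^1\cap L^p(\mathbb R^3))$ for every $2\le p<\infty$, and the energy is constant.*

*(iii) The vorticity is nonzero off the $x_3$-axis, and the vortex lines are circles about that axis.*

*(iv) In $Q=[-1,1]^3$ there is a regular tube $\Omega_t=\{r<h(x_3,t)\}$, moving with $u$, such that $\max_{x_3}h(x_3,t)\to0$ as $t\to T-$.*

This is a vortex tube of strength zero. So the assumption $\Gamma\ne0$ cannot be removed from the Corollary, even if the total enstrophy is bounded.

## 3. Calculus Formulas for Tubes

Let $\Omega_t$ move with a divergence-free field $u$. Let $F\in C^1(Q\times[0,T))$ vanish for $x_3$ outside a compact subinterval of $(a,b)$. Then

$$\frac d{dt}\int_{\Omega_t}F\,dx=\int_{\Omega_t}(\partial_t+u\cdot\nabla)F\,dx. \tag{8}$$

To see this, fix $t_1$. For $t$ near $t_1$, the sets $\Omega_t\cap\operatorname{supp}F(\cdot,t)$ lie in one compact subset of the interior of $Q$. After multiplying by a cutoff, we may assume that $F$ is supported in that interior. The local flow $X_t$ with $X_{t_1}=\mathrm{id}$ preserves volume and membership in the tube. Hence $\int_{\Omega_t}F\,dx=\int_{\Omega_{t_1}}F(X_t(y),t)\,dy$, and differentiation gives (8).

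Taking $F=\varphi(x_3)$ and integrating in time, we find

$$\int_{\Omega_{t_2}}\varphi\,dx-\int_{\Omega_{t_1}}\varphi\,dx=\int_{t_1}^{t_2}\!\!\int_{\Omega_t}\varphi'\,m\,dx\,dt. \tag{9}$$

By approximation in $W^{1,1}(I_3)$, (9) holds for all Lipschitz $\varphi$ with $\varphi(a)=\varphi(b)=0$.

Now let $\Omega_t$ be a vortex tube. For fixed $t$, apply (8) to the stationary tube $\Omega_t$ and the divergence-free field $\omega(\cdot,t)$. This gives

$$\int_{\Omega_t}\omega\cdot\nabla F\,dx=0. \tag{10}$$

With $F=\varphi(x_3)$, $\varphi\in C_c^1(a,b)$, we see that (3) equals a constant $\Gamma(t)$ for almost all $x_3$. Next use (8), the equation $(\partial_t+u\cdot\nabla)\omega_3=\omega\cdot\nabla u_3$, and (10):

$$\frac d{dt}\int_{\Omega_t}\varphi\,\omega_3\,dx=\int_{\Omega_t}(\varphi'u_3\omega_3+\varphi\,\omega\cdot\nabla u_3)\,dx=\int_{\Omega_t}\omega\cdot\nabla(\varphi u_3)\,dx=0.$$

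Thus $\Gamma$ does not depend on $t$.

## 4. Proof of Theorems 1 and 2

**Proof of Theorem 1.** Since $Q$ is bounded, (5) holds with $p=1$. By (9), the integral $\int_{\Omega_t}\min(1,d/\varepsilon)\,dx$ converges as $t\to T-$, for each $\varepsilon>0$. It differs from $\mathrm{Vol}(\Omega_t)$ by at most $2\varepsilon\,\mathrm{Area}(I_1\times I_2)$. Hence $V$ exists.

Let $p<\infty$, and put $N(t)=\|d\|_{L^p(\Omega_t)}>0$. By (9) with $\varphi=d^p$, the function $N^p$ is locally Lipschitz. Hölder's inequality gives $|(N^p)'|\le pN^{p-1}\|m\|_{L^p(\Omega_t)}$ almost everywhere. Therefore

$$\frac L2\,\mathrm{Vol}(\Omega_t)^{1/p}\ge N(t)\ge N(t_0)-\int_{t_0}^t\|m\|_{L^p(\Omega_s)}\,ds. \tag{11}$$

So (6) implies $V>0$, with an explicit lower bound.

Conversely, suppose $V>0$, and choose $\varepsilon$ with $2\varepsilon\,\mathrm{Area}(I_1\times I_2)<V/2$. Then $\liminf N(t)\ge\varepsilon(V/2)^{1/p}$. The left side of (6) tends to zero as $t_0\to T$, so (6) holds.

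For $p=\infty$, (6) holds for $t_0$ near $T$. We have $\|m\|_{L^s(\Omega_t)}\le\mathrm{Vol}(Q)^{1/s}\|m\|_{L^\infty(\Omega_t)}$, and $\|d\|_{L^s(\Omega_{t_0})}\to L/2$ as $s\to\infty$. Hence (6) also holds for a large finite exponent, and $V>0$. ∎

**Proof of Theorem 2.** Put $\kappa=2-2/p\in(0,2]$. Then

$$\int_a^b d^\kappa\,dx_3=\frac{L^{\kappa+1}}{2^\kappa(\kappa+1)}\ge\frac{L^{\kappa+1}}{12}.$$

By (3) and Hölder's inequality,

$$\frac{|\Gamma|L^{\kappa+1}}{12}\le\Big|\int_{\Omega_{t_0}}\omega_3\,d^\kappa\,dx\Big|\le\|\omega_3\|_{L^p(\Omega_{t_0})}\,\|d\|_{L^2(\Omega_{t_0})}^\kappa .$$

Together with (7), this yields

$$\|d\|_{L^2(\Omega_{t_0})}>E(T-t_0)\ge\int_{t_0}^T\|m\|_{L^2(\Omega_t)}\,dt.$$

Now apply Theorem 1 with exponent $2$. ∎

**Proof of the Corollary.** The limit $V$ exists by Theorem 1. Suppose $V=0$. Then (7) fails at every time, so $\|\omega_3\|_{L^p(\Omega_t)}^q\ge c/(T-t)$, contrary to (i). Under uniform integrability we also have $\|u_3\|_{L^2(\Omega_t)}\to0$. Then $E$ may be taken arbitrarily small for $t_0$ near $T$. Hence $(T-t)^{\kappa}\|\omega_3\|_{L^p(\Omega_t)}\to\infty$, contrary to (ii). ∎

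**Sharpness.** Take $T=1$, $\tau=1-t$, $Q=[-2,2]^2\times[-1,1]$, and

$$u=\Big(-\frac{x_1}\tau-\frac{x_2}{\tau^2},\ -\frac{x_2}\tau+\frac{x_1}{\tau^2},\ \frac{2x_3}\tau\Big),\qquad\omega=\frac2{\tau^2}\,e_3 .$$

This is one of the classical linear Euler flows [13, Chapter 1], since $\partial_t\omega=\omega\cdot\nabla u$. The sets $\Omega_t=\{r<\tau\}$ form a collapsing vortex tube, with

$$\Gamma=2\pi,\qquad\|u_3\|_{L^2(\Omega_t)}^2=\frac{8\pi}3,\qquad\|\omega\|_{L^p(\Omega_t)}=2(2\pi)^{1/p}\tau^{-(2-2/p)}.$$

So the exponent in (7) cannot be raised, and $q$ in the Corollary cannot be lowered. In this example the energy in the tube is bounded, although the total energy is infinite.

## 5. Adding a Fast Vortex Ring

To prove Theorem 3 we send smaller and faster vortex rings up the axis, one after another. This section shows how to add one ring to a given flow.

For an axisymmetric function $f$, let $Kf$ be the Biot–Savart velocity of the vorticity $f(x)(-x_2,x_1,0)$. Let $(Kf)_r$ be its radial component, and put $M(f)=\int r^2|f|\,dx$.

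Suppose $\xi^0\in C_c^\infty(\mathbb R^3)$ is axisymmetric and nonnegative. The Euler solution with initial velocity $K\xi^0$ exists for all time, in every $H^s$. It has the form $u=K\xi$, where $\xi$ is transported by $u$. Both $\|u\|_2$ and $M(\xi)$ are conserved [13, Chapters 1–4]. We call these solutions *admissible*. Differentiating $M(\xi)$ at $t=0$ gives

$$\int r\,(K\xi^0)_r\,\xi^0\,dx=0\quad\text{for every such }\xi^0. \tag{12}$$

For bounded, compactly supported, axisymmetric $f$ we use three estimates:

$$\|Kf\|_\infty\le C\,M(f)^{1/4}\|f\|_1^{1/4}\|f\|_\infty^{1/2}, \tag{13}$$

$$|(Kf)_r|\le C\,r\,\big(|x|^{-2}*|f|\big), \tag{14}$$

$$\|Kf\|_q\le C_q\int r^{3/q-1}|f|\,dx\qquad(1<q<2). \tag{15}$$

Estimate (13) is due to Feng and Šverák [11], and (14) to Shirota and Yanagisawa [15]; see also [1]. For (15), consider a circular vortex filament of unit circulation and radius $R$. Its velocity is $O(1/\mathrm{distance})$ near the filament and $O(|x|^{-3})$ at infinity. By scaling, its $L^q$ norm is $C_qR^{3/q-1}$. Minkowski's inequality then gives (15).

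Let $B$ be the unit ball. Hill's vortex is $u_H=K1_B$, and its speed is $W=2/15$. The explicit formula [6, Section 2.2] shows that $u_H$ is Lipschitz and tends to zero at infinity. It also shows that $u_H-We_3$ is tangent to $\partial B$, and that $u_H(0)=\frac52We_3$.

We need the following special case of [5, Theorems 3.1 and 3.2], taken with vortex strength $1$ and a large mass bound.

**Choi's theorem.** *Let $f_n$ be axisymmetric, with $0\le f_n\le1$, $\int f_n\le\mathrm{Vol}(B)$ and $\mathrm{Vol}\{0<f_n<1\}\to0$. Suppose that $M(f_n)\to M(1_B)$ and $\|Kf_n\|_2\to\|u_H\|_2$. Then, along a subsequence, there are $\beta_n\in\mathbb R$ with $M(f_n(\cdot+\beta_ne_3)-1_B)\to0$.*

The translates also converge in $L^1(\mathbb R^3)$. On $B$ this follows from boundedness, and off $B$ it then follows from the bound on $\int f_n$.

Let $B_k$ denote the closed ball of radius $k$ about the origin.

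**Lemma.** *Let $\bar u=K\bar\xi$ be admissible. Let $0<t'<t''<1$ and $\varepsilon>0$, and let $k\ge3$ be an integer. There is an admissible $u=K\xi$ such that:*

*(a) $\sup_{0\le t\le1}\|u-\bar u\|_{H^1\cap L^k}<\varepsilon$;*

*(b) $\sup_{0\le t\le t'}\|u-\bar u\|_{C^k(B_k)}<\varepsilon$;*

*(c) the particle at $-2e_3$ at time $t'$ enters $\{x_3>2\}$ before time $t''$;*

*(d) $\xi>0$ on $B_k\times[0,1]$.*

**Proof.** Let $U$ be large, and put $\rho=U^{-k}$ and $t_*=(t'+t'')/2$. Choose a radial $\phi_U\in C_c^\infty(B)$ with $0\le\phi_U\le1$, and with $\phi_U=1$ for $|x|\le1-1/U$. Set

$$\eta^0(x)=U\rho^{-2}\,\phi_U\Big(\frac{x+WUt_*e_3}{\rho}\Big).$$

Let $u=K\xi$ be the admissible solution with $\xi^0=\bar\xi^0+\eta^0$. Write $\xi=\zeta+\eta$, where $\zeta$ and $\eta$ are transported by $u$ from $\bar\xi^0$ and $\eta^0$. Put $v=K\zeta$ and $w=K\eta$.

Below, $t\in[0,1]$. Constants $C$ may depend on $\bar u,k,t',t''$, but not on $U$. Limits are taken as $U\to\infty$.

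*Step 1: Size estimates and proof of (a).* The conservation laws give

$$\|\zeta\|_1+\|\zeta\|_\infty+M(\zeta)\le C,\qquad\|\eta\|_1\le CU\rho,\qquad\|\eta\|_\infty\le U\rho^{-2}.$$

By (13) and (14), $|v|\le C$ and $|v_r|\le Cr$. Applying (12) to $\eta(\cdot,t)$, we get

$$\frac d{dt}M(\eta)=2\int r\,v_r\,\eta\,dx. \tag{16}$$

Hence $M(\eta)\le CU\rho^3$. Now (13), (15) and Hölder's inequality give

$$\|w\|_\infty\le CU,\qquad\|w\|_q\le C_qU\rho^{3/q}\ \ (1<q<2),\qquad\|r\eta\|_2^2\le CU^2\rho\to0. \tag{17}$$

The part of $\eta$ in $\{r>1/2\}$ has mass at most $4M(\eta)$. By (13), it induces a velocity at most $CU\rho^{1/2}$. The rest of $\eta$ induces a velocity at most $C\|\eta\|_1$ in $\{r\ge1\}$. Thus $|u|\le C$ in $\{r\ge1\}$. It follows that

$$\operatorname{supp}\zeta\subset\{r\le C\},\qquad\|\nabla\times v\|_\infty\le C. \tag{18}$$

The usual energy estimate is $\frac d{dt}\|u-\bar u\|_2\le\|\nabla\bar u\|_\infty\|u-\bar u\|_2$. It gives $\|u-\bar u\|_2\le CU\rho^{3/2}$. Interpolating with $\|u-\bar u\|_\infty\le CU$, we get $\|u-\bar u\|_k\le CU\rho^{3/k}=CU^{-2}$.

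Next, $(\partial_t+u\cdot\nabla)(\zeta-\bar\xi)=-(u-\bar u)\cdot\nabla\bar\xi$. Therefore

$$\sup_t\|\zeta-\bar\xi\|_1\to0. \tag{19}$$

By (17), (18) and (19),

$$\|\nabla(u-\bar u)\|_2\le\|r\eta\|_2+\|r(\zeta-\bar\xi)\|_2\to0$$

uniformly in $t$. This proves (a) for large $U$.

*Step 2: The ring keeps its energy.* Since $\zeta$ is transported, $\partial_tv$ equals $u\times(\nabla\times v)$ up to a gradient. Hence

$$\frac d{dt}\,\frac12\|v\|_2^2=\int v\cdot\big(w\times(\nabla\times v)\big)\,dx .$$

Let $q$ be the exponent conjugate to $6k$. By (13) and (15), $\|v\|_{6k}\le C$. By (17) and (18), both this derivative and $\int v\cdot w\,dx$ are $O(U\rho^{3/q})=O(U^{3/2}\rho^3)$.

The quantity $\|v+w\|_2^2$ is constant, and $\|w(\cdot,0)\|_2^2=U^2\rho^3\|K\phi_U\|_2^2$. Also, $K\phi_U\to u_H$ in $L^2$, by (13) and (15). We conclude that

$$U^{-2}\rho^{-3}\|w(\cdot,t)\|_2^2\to\|u_H\|_2^2\quad\text{uniformly on }[0,1]. \tag{20}$$

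*Step 3: The ring keeps its shape, and (c) holds.* Define its center $c(t)$ by

$$\int\eta(x,t)\tanh\frac{x_3-c(t)}\rho\,dx=0. \tag{21}$$

The integral has strictly negative derivative in $c$ and changes sign. So $c$ is well defined and $C^1$, and $c(0)=-WUt_*$. Put

$$f(y,t)=U^{-1}\rho^2\,\eta(c(t)e_3+\rho y,\,t).$$

Then $f(\cdot,t)$ is equimeasurable with $\phi_U$.

Fix $\Lambda>1$ such that $|u_H(y)|\le W/2$ for $|y|\ge\Lambda$. Let $t_U$ be the largest $s\in[0,1]$ such that, for all $0\le t<s$,

$$c'(t)\ge\tfrac12WU,\qquad\operatorname{supp}\eta(\cdot,t)\subset\{x_3\le c(t)+2\Lambda\rho\},\qquad c(t)\le3. \tag{22}$$

For the moment we allow $t_U=0$.

By (14), (19) and the bound on $\|\zeta\|_\infty$, we have $|v_r|/r\le o(1)+C(1+|x|)^{-2}$. For $t<t_U$, (16) and (22) then give

$$\Big|\frac d{dt}\log M(\eta)\Big|\le o(1)+\frac C{(1+|c(t)|)^2}.$$

Since $c'\ge WU/2$, the last term has time integral $O(1/U)$. So $M(f)\to M(1_B)$ uniformly on $[0,t_U]$.

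By this and (20), Choi's theorem applies to $f(\cdot,t)$ along any sequence with $U\to\infty$ and $t\in[0,t_U]$. By (21), the shifts satisfy $\int_B\tanh(y_3+\beta_n)\,dy\to0$, so $\beta_n\to0$. Consequently $f\to1_B$ in $L^1$, uniformly on $[0,t_U]$. Using (13) and $|v|\le C$, we obtain

$$U^{-1}u(c(t)e_3+\rho y,\,t)\to u_H(y)\quad\text{uniformly for }y\in\mathbb R^3,\ t\in[0,t_U]. \tag{23}$$

Differentiating (21) gives $\int\eta\,(u_3-c')\operatorname{sech}^2((x_3-c)/\rho)\,dx=0$. Hence, uniformly on $[0,t_U]$,

$$\frac{c'(t)}U\to\frac{\int_Bu_H\cdot\nabla\tanh y_3\,dy}{\int_Be_3\cdot\nabla\tanh y_3\,dy}=W. \tag{24}$$

The equality holds because $u_H-We_3$ is divergence-free and tangent to $\partial B$.

By (23) and (24), for large $U$ we have $u_3<c'$ on the moving plane $x_3=c(t)+\Lambda\rho$. So the support of $\eta$ stays below this plane on $[0,t_U]$. The first two conditions in (22) therefore persist slightly beyond $t_U$, and either $t_U=1$ or $c(t_U)=3$.

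On the other hand, (24) gives $c(t)=U\big(W(t-t_*)+o(1)\big)$ on $[0,t_U]$, and $c(t_U)\le3$. This rules out $t_U=1$. Thus

$$c(t_U)=3,\qquad t_U\to t_*,\qquad\max_{t\le t'}c(t)\to-\infty. \tag{25}$$

At the point $c(t)e_3$, (23) gives $u_3=U(\frac52W+o(1))>c'$. A particle on the axis that is above $c(t)e_3$ therefore stays above it until time $t_U$. By (25), this applies to the particle at $-2e_3$ at time $t'$, and (c) follows.

*Step 4: Proof of (b).* Let $t\le t'$. By (22) and (25), the support of $\eta$ misses any fixed ball once $U$ is large. In that ball $w$ is harmonic, and $\|w\|_2\to0$ by (20). So $w\to0$ with all its $x$-derivatives, uniformly on compact subsets of $\mathbb R^3\times[0,t']$. Since $|v|\le C$, the support of $\zeta$ stays in a fixed ball.

The field $\mu=\nabla\times(v-\bar u)$ is therefore supported in a fixed ball, and it vanishes at $t=0$. Put $g=v-\bar u+w$ and $\bar\omega=\nabla\times\bar u$. Then

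$$\partial_t\mu+(\bar u+g)\cdot\nabla\mu=\mu\cdot\nabla(\bar u+g)+\bar\omega\cdot\nabla g-g\cdot\nabla\bar\omega .$$

Let $D=\|\mu\|_{H^{k+2}}$. We have $\|v-\bar u\|_{H^{k+3}}\le CD$, so the $H^{k+3}$ norm of $g$ on a fixed ball is at most $CD+o(1)$. The standard $H^{k+2}$ energy estimate now gives

$$D'\le C(1+D)(D+o(1)),\qquad D(0)=0.$$

Hence $D\to0$ uniformly on $[0,t']$. Sobolev's inequality gives (b).

*Step 5: Proof of (d).* Fix $U$ so that (a), (b), (c) hold. Choose a radial $\chi\in C_c^\infty$, $\chi\ge0$, that is positive on the ball of radius $k+1+\sup_{t\le1}\|u\|_\infty$. Replace $\xi^0$ by $\xi^0+\delta\chi$.

For small $\delta>0$, continuous dependence in $H^s$ preserves (a), (b), (c), and the velocity changes by less than $1$. Every particle that visits $B_k$ by time $1$ then starts where $\chi>0$. This gives (d). ∎

## 6. Proof of Theorem 3

**The solution.** Put $t_k=1-1/k$ and $u^{(2)}=0$. For $k\ge3$, obtain $u^{(k)}=K\xi^{(k)}$ from $\bar u=u^{(k-1)}$ by the Lemma, with $t'=t_k$, $t''=t_{k+1}$ and $\varepsilon=\varepsilon_k$. On the axis, the Biot–Savart law reads

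$$u_3^{(k)}(ze_3,t)=\frac1{4\pi}\int\frac{(y_1^2+y_2^2)\,\xi^{(k)}(y,t)}{|y-ze_3|^3}\,dy>0 .$$

Consider three properties of $u^{(k)}$ on $B_k\times[0,t_{k+1}]$: positivity of $u_3$ on the axis, positivity of $\xi$, and (c). There is $\delta_k>0$ such that all three survive any axisymmetric, swirl-free perturbation smaller than $\delta_k$ in $C([0,t_{k+1}];C^2(B_k))$. We choose inductively

$$\varepsilon_k=2^{-k}\min(1,\delta_3,\dots,\delta_{k-1}).$$

By (a), $u^{(k)}$ converges to a field $u$ in $C([0,1];H^1\cap L^p)$ for every $2\le p<\infty$. The limit has constant energy. By (b), all $x$-derivatives converge locally uniformly on $\mathbb R^3\times[0,1)$.

The pressures $P^{(k)}=(-\Delta)^{-1}\partial_i\partial_j(u_i^{(k)}u_j^{(k)})$ converge in $C([0,1];L^2)$. By interior elliptic estimates, their $x$-derivatives also converge locally uniformly on $\mathbb R^3\times[0,1)$. By the equation, so do those of $\partial_tu^{(k)}$. Thus $u$ solves 3D Euler and satisfies (i) and (ii), with $T=1$.

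By the choice of $\varepsilon_k$, the limit has the three properties above for every $k$. In particular (iii) holds, and $u_3>0$ on the axis.

**The tube.** Let $0<\sigma<1$, and choose $k\ge3$ with $t_k>\sigma$. Particles on the axis move upward and keep their order. By (c), the particle at $-e_3$ at time $\sigma$ passes $e_3$ before time $t_{k+1}<1$.

The plane $x_2=0$ is invariant, and near the axis we may use $z=x_3$ as a parameter along particle paths. Suppose the particle at $(\lambda,0,-1)$ at time $\sigma$ reaches height $z$ at time $S(z,\lambda,\sigma)$, with $x_1=R(z,\lambda,\sigma)$. These functions solve

$$\partial_zR=u_1/u_3,\qquad\partial_zS=1/u_3,\qquad(R,S)|_{z=-1}=(\lambda,\sigma).$$

They are defined and $C^1$ for $z\in[-1,1]$ and $(\lambda,\sigma)$ in an open neighborhood of $\{0\}\times(0,1)$. There $\sigma\le S<1$, and $R>0$ when $\lambda>0$. When $\lambda=0$ we have $R=0$. We also have $\partial_\sigma S>0$ at $\lambda=0$, since this derivative solves a scalar homogeneous linear ODE with initial value $1$.

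By compactness, there is a continuous, positive, decreasing function $\ell$ on $[\frac12,1)$ with the following property. For $|z|\le1$ and $0\le\lambda\le\ell(\sigma)$, the functions $R,S$ are defined and satisfy

$$R<1-\sigma,\qquad\partial_\sigma S>\ell(\sigma)\,|\partial_\lambda S|. \tag{26}$$

Put $\lambda(\sigma)=\int_\sigma^1\ell$. Then $0<\lambda(\sigma)\le\ell(\sigma)$ and $\lambda'=-\ell$. By (26), the map $\sigma\mapsto S(z,\lambda(\sigma),\sigma)$ has positive derivative. It tends to $1$ as $\sigma\to1$.

Choose $t_0<1$ larger than $\max_zS(z,\lambda(\frac12),\frac12)$. The inverse map $\sigma(z,t)$ is then defined and $C^1$ on $[-1,1]\times[t_0,1)$. Since $\max_zS(z,\lambda(\sigma),\sigma)<1$ for each $\sigma$, we have $\sigma(z,t)\to1$ uniformly in $z$ as $t\to1$. Define

$$h(z,t)=R\big(z,\lambda(\sigma(z,t)),\sigma(z,t)\big),\qquad\theta(x,t)=r^2-h(x_3,t)^2 .$$

Then $\theta$ is $C^1$, and $0<h<1-\sigma(z,t)\le\frac12$. In particular $h\to0$ uniformly as $t\to1$.

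On $\{\theta=0\}$ we have $|\nabla_{x_1,x_2}\theta|=2h\ne0$. By construction and axial symmetry, this hypersurface is a union of particle paths, so $(\partial_t+u\cdot\nabla)\theta=0$ on it. Hence $\{\theta<0\}$ is a regular tube in $[-1,1]^3$ that moves with $u$.

Moving the origin of time to $t_0$ gives (iv), with $T=1-t_0$, and preserves (i)–(iii). ∎
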